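\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{linpb}{Problem (linear error term)}

\newcommand{\po}{\vec{\chi}}
\newcommand{\mad}{\operatorname{Mad}}

\title{A proof of a linear bound on the proper orientation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph $G$ with chromatic number $r\geq 2$ can be oriented so that adjacent vertices have different outdegrees, none exceeding $\lceil \mad(G)/2\rceil+5r-7$. This removes the factor $\log r/\log\log r$ from the error term of Chen, Mohar and Wu, and the order of the new error term is optimal. The same method gives the bound $4d$ for $d$-degenerate graphs, and the bound $13$ for planar graphs.
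\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. An orientation of $G$ is \textit{proper} if the two ends of every edge have different outdegrees. The \textit{proper orientation number} $\po(G)$ is the least $K$ such that $G$ has a proper orientation with all outdegrees at most $K$. (Many papers use indegrees, which gives the same parameter.)

Proper orientations are one of several ways of encoding a proper vertex-colouring on the edges of a graph. The best known one is that of the 1-2-3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT04}, where edges receive labels $1,2,3$. Its multiset version was proved by Vu\v{c}kovi\'c~\cite{Vuc18}, its product version by Bensmail, Hocquard, Lajou and Sopena~\cite{BHLS}, and its original sum version by Keusch~\cite{Keu24}. Its list version was settled very recently~\cite{KK26,WY26}. For orientations, existence is easy: a greedy argument shows that $\po(G)\leq\Delta(G)$, see~\cite{BGP12}. The difficulty lies in keeping the outdegrees small. Ahadi and Dehghan~\cite{AD13}, who introduced $\po$, showed that it is NP-hard to compute.

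There are two obvious lower bounds on $\po(G)$. Since the outdegrees form a proper colouring, we have $\po(G)\geq\chi(G)-1$. Also, $\po(G)\geq\lceil\mad(G)/2\rceil$, where $\mad(G)$ is the largest average degree of a subgraph of $G$. In fact, by a theorem of Hakimi~\cite{Hak65}, $G$ has an orientation (proper or not) with all outdegrees at most an integer $k$ if and only if $k\geq\mad(G)/2$. The difference $\po(G)-\lceil\mad(G)/2\rceil$ is thus the exact price of properness.

The first upper bounds independent of $\Delta(G)$ were for restricted classes. Araujo, Cohen, de Rezende, Havet and Moura~\cite{ACRHM15} proved that the largest value of $\po$ on trees is $4$, and Araujo, Havet, Linhares Sales and Silva~\cite{AHLS16} proved that it is $7$ on cacti. Whether $\po$ is bounded on planar graphs, or on graphs of bounded treewidth, remained open until the work of Chen, Mohar and Wu~\cite{CMW23}. They obtained the bounds $14$ for planar graphs, $10$ for outerplanar graphs, and $\lceil\mad(G)/2\rceil+3$ for bipartite graphs. For an arbitrary $r$-colourable graph $G$, they proved that
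\[
\po(G)\leq \tfrac12\mad(G)+O\!\left(\frac{r\log r}{\log\log r}\right).
\]
These are the best published bounds known to us.\footnote{We recall a later announcement of the bound $\lceil\mad(G)/2\rceil+7$ for $r=3$, which gives $9$ for outerplanar graphs, but we have not verified this reference.} The error term has to be at least linear in $r$, since $\po(K_r)=\mad(K_r)=r-1$. The following was left open.

\begin{linpb}
Is there a constant $C$ such that $\po(G)\leq\frac12\mad(G)+C\chi(G)$ for every graph $G$?
\end{linpb}

Our main result is a positive answer.

\begin{theorem}\label{thm:main}
If $G$ is an $r$-colourable graph with $r\geq2$, then
\[
\po(G)\leq\left\lceil\tfrac12\mad(G)\right\rceil+5r-7 .
\]
\end{theorem}

For $r=2$ this is the bipartite bound of~\cite{CMW23}, which some trees attain. For sparse graphs, a variation of the proof gives better constants. Recall that $G$ is \textit{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ later neighbours.

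\begin{theorem}\label{thm:degenerate}
If $G$ is $d$-degenerate and $r$-colourable, with $d\geq1$ and $r\geq2$, then $\po(G)\leq 2d+2r-2$. In particular, $\po(G)\leq4d$.
\end{theorem}

Every graph $G$ is $\lfloor\mad(G)\rfloor$-degenerate. Hence
\[
\tfrac12\mad(G)\leq\po(G)\leq4\mad(G),
\]
which determines $\po$ up to a constant factor for all graphs. It also follows that graphs of treewidth $w$ satisfy $\po(G)\leq4w$, and so that outerplanar graphs satisfy $\po(G)\leq8$.

\begin{theorem}\label{thm:planar}
If $G$ is planar, then $\po(G)\leq13$.
\end{theorem}

Our argument shares an idea with the proof of the product version of the 1-2-3 Conjecture in~\cite{BHLS}, which builds on~\cite{Vuc18}. There, the vertices are split into ordered independent sets in an extremal way. Extremality gives each vertex an edge to every earlier set, and it survives certain swaps of two adjacent vertices. These edges then adjust the colour of the vertex, while the swaps remove the one configuration in which no adjustment is possible. We use extremal independent sets and swaps in the same two roles.

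The setting in which we do so comes from~\cite{CMW23}. Fixing the outdegrees from the largest one down, tracking potential outdegrees, and applying Hall's theorem to an independent set of maximum weight are all ideas of that paper. A similar use of Hall's theorem appears in the work of Deng and Qiu~\cite{DQ25} on the 1-2 Conjecture. What we add is a way to postpone a troublesome vertex for arbitrarily long, by giving it a reserve of neighbours that is spent only when the vertex makes progress.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first describe a procedure that is common to our three proofs. Fix a partition $(V_1,\dots,V_r)$ of $V(G)$ into independent sets, and a \textit{reference orientation} of $G$ with all outdegrees at most $k$. If the reference orientation has an arc from $u$ to $v$, then $v$ is a \textit{parent} of $u$, and $u$ is a \textit{child} of $v$. Every vertex thus has at most $k$ parents.

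Given an integer $K$, we build a new orientation by going through the \textit{levels} $j=K,K-1,\dots,0$. At level $j$ some vertices are \textit{placed}, and these get outdegree $j$. At the start of a level, let $W$ be the set of vertices not yet placed. The edges of $G[W]$ are unoriented at that time, and all other edges have their final orientation. For $u\in W$, we define:
\begin{itemize}
\item the \textit{potential} $\pi(u)$, which is the number of edges already oriented away from $u$ plus the number of neighbours of $u$ in $W$;
\item the \textit{gap} $g(u)=\pi(u)-j$;
\item the number $c(u)$ of children of $u$ in $W$.
\end{itemize}
A prime will denote the value of a quantity at the start of the next level. We regard the end of the procedure as the start of level $-1$.

At level $j$, we place an independent set $L_j\subseteq W$ of vertices with non-negative gap, called a \textit{layer}. Each $v\in L_j$ selects exactly $g(v)$ of its children in $W$ and \textit{leaves} them their edges to $v$, meaning that these edges are oriented towards $v$. It \textit{takes} all its other edges to $W$, meaning that they are oriented away from $v$. The outdegree of $v$ is then $\pi(v)-g(v)=j$. Since layers are independent, if every vertex gets placed, then the orientation is proper and $\po(G)\leq K$.

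If $u\in W\setminus L_j$ and $t(u)$ of the edges at $u$ are taken at level $j$, then
\begin{equation}\label{eq:gap}
\pi'(u)=\pi(u)-t(u)\qquad\text{and}\qquad g'(u)=g(u)+1-t(u).
\end{equation}
In particular, potentials never increase.

\begin{observation}\label{obs:children}
At the start of level $j$, every $u\in W$ satisfies $c(u)-g(u)\geq j-k$.
\end{observation}

\begin{proof}
An edge already oriented away from $u$ was left to $u$ by a parent. So at most $k$ of the edges counted by $\pi(u)$ do not lead to a child in $W$, that is, $\pi(u)\leq k+c(u)$.
\end{proof}

Here is an outline of the proof. A vertex with gap $0$ is harmless: if it is not placed, then it only needs one of its edges to be taken for its gap not to become positive. The trouble comes from positive gaps. When a vertex with positive gap is placed, it has to leave some edges, and this may give its children a positive gap in turn.

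In Step~1 we choose layers extremally, so that every candidate that is not chosen has a designated edge to the layer, and few designated edges meet at one vertex. In Step~2 we spend one level on each $V_i$ to get rid of the very large potentials. In Step~3 we go through the $V_i$'s a second time. A vertex with positive gap is placed at its turn if it can spare all the vertices whose gap is already under control. If it cannot, then it has many children of that kind, and they form its reserve. The vertex then competes for a place at all later levels. Thanks to the swaps of Step~1, it loses at most two vertices of its reserve for each unit by which its gap decreases, apart from a bounded loss during the second sweep. So the reserve lasts until the vertex is placed or its gap vanishes.

\subsection*{Step 1: Constructing valid layers}

\begin{definition}[Valid layer]\label{def:valid}
Let $X\subseteq V(G)$, and give every $u\in X$ an integer \emph{rank} $\rho(u)$. A set $I\subseteq X$ is \emph{valid} for $(X,\rho)$ if it has the following properties.
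\begin{enumerate}
\item[$(\mathcal I)$] The set $I$ is independent.
\item[$(\mathcal M)$] There is a map $\mu:X\setminus I\to I$ that sends every vertex to one of its neighbours, and that is injective on $(X\setminus I)\cap V_h$ for every $h$.
\item[$(\mathcal S)$] If $u\in X\setminus I$ has exactly one neighbour $v$ in $I$, then $\rho(v)\geq\rho(u)$.
\end{enumerate}
\end{definition}

The vertices $u$ with $\mu(u)=v$ are the \textit{partners} of $v$. A vertex of $I$ has at most one partner in each $V_h$, and none in its own part.

\begin{lemma}\label{lem:valid}
Among the independent sets of $G[X]$ of maximum size, let $I$ be one that maximises $\sum_{v\in I}\rho(v)$. Then $I$ is valid for $(X,\rho)$.
\end{lemma}

\begin{proof}
Let $S\subseteq(X\setminus I)\cap V_h$. The set $(I\setminus N(S))\cup S$ is independent, so $|N(S)\cap I|\geq|S|$. By Hall's theorem, $(X\setminus I)\cap V_h$ can be matched into $I$. These matchings, for $h=1,\dots,r$, define a map $\mu$ as in $(\mathcal M)$.

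If $v$ is the only neighbour in $I$ of some $u\in X\setminus I$, then swapping $v$ for $u$ gives another independent set of maximum size. Hence $\rho(u)\leq\rho(v)$, which is $(\mathcal S)$.
\end{proof}

\subsection*{Step 2: Placing the vertices of large potential}

In the rest of this section, $k=\lceil\mad(G)/2\rceil$, and the reference orientation is given by Hakimi's theorem. We set
\[
K=k+5r-7\qquad\text{and}\qquad \ell_i=K-r+2-i=k+4r-5-i\quad(1\leq i\leq r).
\]
The first $2r-1$ levels are then, in order,
\[
\ell_2+r,\ \ell_3+r,\ \dots,\ \ell_r+r,\ \ell_1,\ \ell_2,\ \dots,\ \ell_r ,
\]
and the last of them satisfies $\ell_r=k+3r-5>k$.

\begin{lemma}\label{lem:sweep}
The levels $K,\dots,\ell_1$ can be performed so that, at the start of level $\ell_2$:
\begin{enumerate}
\item every $u\in W\cap V_1$ satisfies $\pi(u)\leq\ell_2$;
\item every $u\in W\cap V_i$ with $i\geq2$ satisfies $\pi(u)\leq\ell_i+r-1$.
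\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geq2$, place at level $\ell_i+r$ all vertices of $W\cap V_i$ with non-negative gap. Do the same for $V_1$ at level $\ell_1$. These levels exceed $k$, so, by Observation~\ref{obs:children}, each of these vertices $v$ has at least $g(v)$ children to select from. A vertex that is not placed at the level of its part has potential below that level, and potentials never increase.
\end{proof}

\subsection*{Step 3: Placing the remaining vertices}

Consider the start of a level $j\leq\ell_2$, and a vertex $v\in W\cap V_i$. We say that $v$ is \textit{waiting} if $j>\ell_i$. Otherwise, $v$ is \textit{calm} if $g(v)\leq0$, and \textit{hot} if $g(v)\geq1$.

Suppose that $v$ is hot. Its \textit{reserve} $R(v)$ is the set of its calm children in $V_1\cup\dots\cup V_{i-1}$. Let $m(v)$ be the number of indices $h$ with $i<h\leq r$ and $\ell_h\leq j$; this counts the later parts whose turn is not over. The \textit{slack} of $v$ is
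\[
s(v)=|R(v)|-2g(v)-2m(v)-(i-2).
\]
We maintain the following property at the start of every level $j$ with $-1\leq j\leq\ell_2$.
\begin{enumerate}
\item[$(\mathcal P)$] If $v\in V_i$ is hot and $j<\ell_i$, then $i\geq2$ and $s(v)\geq0$.
\end{enumerate}
For $j=\ell_2$, Property~$(\mathcal P)$ only concerns $V_1$, which has no hot vertex by Lemma~\ref{lem:sweep}. Assume now that $(\mathcal P)$ holds at the start of some level $j$ with $0\leq j\leq\ell_2$. We explain how to perform this level.

If $j=\ell_i$ for some $i\in\{2,\dots,r\}$, then let $F$ be the set of hot vertices $v\in V_i$ having at least $g(v)$ children in $W$ that are not calm. If $j<\ell_r$, then let $F=\varnothing$.

\begin{claim}\label{claim:slack}
Every hot vertex $v\notin F$ lies outside $V_1$ and satisfies $s(v)\geq0$.
\end{claim}

\begin{proof}
Let $v\in V_i$. By $(\mathcal P)$, we may assume that $j=\ell_i$, and so $i\geq2$. Since $v\notin F$, at most $g(v)-1$ of its children in $W$ are not calm. All its calm children belong to $R(v)$, because $V_i$ is independent and the vertices of $W$ in later parts are waiting. By Observation~\ref{obs:children},
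\[
|R(v)|\geq c(v)-g(v)+1\geq\ell_i-k+1=4r-4-i .
\]
Moreover, $m(v)=r-i$, and $g(v)\leq r-1$ by Lemma~\ref{lem:sweep}. Therefore
\[
s(v)\geq(4r-4-i)-2(r-1)-2(r-i)-(i-2)=0.\qedhere
\]
\end{proof}

Let $X$ be the set of vertices of $W\setminus F$ that are not waiting, have non-negative gap, and have no neighbour in $F$. Give rank $1$ to the hot vertices of $X$, and rank $0$ to the calm ones. By Lemma~\ref{lem:valid}, there is a valid set $I$ for these ranks; fix a map $\mu$ as in $(\mathcal M)$. The set $L_j=F\cup I$ is independent, and we place it as follows.
\begin{itemize}
\item A vertex $v\in F$ leaves edges to $g(v)$ children that are not calm. These exist by the definition of $F$.
\item A calm vertex of $I$ has gap $0$, and takes all its edges to $W$.
\item A hot vertex $v\in I\cap V_i$ leaves edges to $g(v)$ vertices of $R(v)$ that are not its partners. These exist because $R(v)$ contains at most $i-1$ partners of $v$, while Claim~\ref{claim:slack} and $g(v)\geq1$ give
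\[
|R(v)|\geq2g(v)+i-2\geq g(v)+(i-1).
\]
\end{itemize}

\begin{claim}\label{claim:calm}
A calm vertex $u\notin L_j$ is still calm at the start of level $j-1$.
\end{claim}

\begin{proof}
By~\eqref{eq:gap}, it suffices to show that $t(u)\geq1$ when $g(u)=0$. If $u$ has a neighbour in $F$, then this neighbour takes its edge to $u$, since $u$ is calm. Otherwise $u\in X\setminus I$, and $\mu(u)$ takes its edge to $u$, since no vertex leaves an edge to a partner.
\end{proof}

\begin{claim}\label{claim:invariant}
Property $(\mathcal P)$ holds at the start of level $j-1$.
\end{claim}

\begin{proof}
Let $v\in V_i$ be hot at the start of level $j-1$, with $j-1<\ell_i$. At level $j$, the vertex $v$ was not waiting, and it was not calm by Claim~\ref{claim:calm}. So it was hot, and it was not placed. By Claim~\ref{claim:slack}, we have $i\geq2$ and $s(v)\geq0$. We show that $s'(v)\geq s(v)$.

Write $t=t(v)$ and $x=|R(v)\cap L_j|$. Calm vertices of $L_j$ take all their edges to $W$, so $x\leq t$. By Claim~\ref{claim:calm}, we have $|R'(v)|\geq|R(v)|-x$. With~\eqref{eq:gap}, this gives
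\begin{equation}\label{eq:slack}
s'(v)-s(v)\geq 2(t-1)-x+2\bigl(m(v)-m'(v)\bigr),
\end{equation}
where $m(v)\geq m'(v)$. We distinguish two cases.
\begin{itemize}
\item \textbf{Case 1.} $v$ has a neighbour in $F$.

Then $j=\ell_h$ and $F\subseteq V_h$ for some $h\neq i$. Since $j\leq\ell_i$, we have $h>i$, and thus $m'(v)=m(v)-1$. The right-hand side of~\eqref{eq:slack} equals $2t-x\geq0$.

\item \textbf{Case 2.} $v$ has no neighbour in $F$.

Then $v\in X\setminus I$. The vertices of $I$ leave edges to calm vertices only, so $t$ is the number of neighbours of $v$ in $I$. By $(\mathcal M)$, we have $t\geq1$. If $t\geq2$, then $2(t-1)\geq t\geq x$. If $t=1$, then, by $(\mathcal S)$, the only neighbour of $v$ in $I$ is hot, so $x=0$. In both situations the right-hand side of~\eqref{eq:slack} is non-negative.\qedhere
\end{itemize}
\end{proof}

We can thus perform all levels down to $0$, and $(\mathcal P)$ holds at the start of level $-1$. Suppose that some vertex $v$ is still in $W$. It is not waiting, and $g(v)=\pi(v)+1\geq1$, so it is hot. By $(\mathcal P)$,
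\[
\pi(v)\geq|R(v)|\geq2g(v)=2\pi(v)+2,
\]
which is impossible. Hence every vertex has been placed, and $\po(G)\leq K=k+5r-7$. This proves Theorem~\ref{thm:main}.

\section{Proofs of Theorems~\ref{thm:degenerate} and~\ref{thm:planar}}

We use the procedure of Section~\ref{sec:main} and the valid layers of its Step~1, with other values of $K$. There are no waiting vertices here: a vertex of $W$ is \textit{hot} whenever its gap is positive.

When $k$ is small, we can exploit the fact that only the parents of a vertex can leave edges to it. For $u\in W$, let $p(u)$ be the number of parents of $u$ in $W$, and set
\[
b(u)=g(u)+p(u).
\]
Suppose that $u\in W\setminus L_j$ has $n(u)$ neighbours in $L_j$, and that $q(u)$ of them are parents of $u$ that take their edge to $u$. A child of $u$ in $L_j$ always takes its edge to $u$, and each parent of $u$ in $L_j$ lowers $p(u)$ by one. Thus
\begin{equation}\label{eq:b}
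b'(u)=b(u)+1-n(u)-q(u).
\end{equation}
The next three lemmas show how to bound $b$, how to decrease it, and how to finish.

\begin{lemma}\label{lem:start}
If $K-r+1\geq k$, then the first $r$ levels can be performed so that, at the start of level $K-r$, every $u\in W$ satisfies $b(u)\leq k$, and no vertex of $V_1$ is hot.
\end{lemma}

\begin{proof}
Assign these levels to $V_r,\dots,V_1$, in this order. At the level of $V_i$, let $X$ be the set of vertices of $W$ with non-negative gap, and place a maximal independent set of $G[X]$ containing $X\cap V_i$. This is possible by Observation~\ref{obs:children}. Just after this level, every $u\in W\cap V_i$ has gap at most $0$, and so $b(u)\leq k$.

This last inequality persists through the following levels. Indeed, suppose that $u$ is not placed at one of them. If $g(u)<0$, then $g'(u)\leq0$ and $b'(u)\leq k$. If $g(u)\geq0$, then $n(u)\geq1$ by the maximality of the layer, and $b'(u)\leq b(u)$ by~\eqref{eq:b}.
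\end{proof}

\begin{lemma}\label{lem:progress}
At a level $j\geq k+r-1$, let $X$ be the set of vertices of $W$ with non-negative gap. Suppose that $I\subseteq X$ satisfies $(\mathcal I)$, $(\mathcal M)$ and the following property.
\begin{enumerate}
\item[$(\mathcal S')$] If a hot vertex $u\in X\setminus I$ has exactly one neighbour in $I$, then this neighbour is a parent of $u$.
\end{enumerate}
Then $I$ can be placed so that no new vertex becomes hot, and $b'(u)\leq b(u)-1$ for every hot $u\notin I$.
\end{lemma}

\begin{proof}
Every $v\in I$ has at most $r-1$ partners, and $c(v)\geq g(v)+r-1$ by Observation~\ref{obs:children}. So $v$ can select $g(v)$ children that are not its partners. Then $t(u)\geq1$ for all $u\in X\setminus I$, and no new vertex becomes hot by~\eqref{eq:gap}.

Let $u\notin I$ be hot. If $n(u)=1$, then its neighbour in $I$ is $\mu(u)$, which takes the edge and is a parent of $u$ by $(\mathcal S')$. Hence $n(u)+q(u)\geq2$ in all cases, and we conclude by~\eqref{eq:b}.
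\end{proof}

\begin{lemma}\label{lem:finish}
If no vertex is hot at the start of some level, then all remaining vertices can be placed.
\end{lemma}

\begin{proof}
This is the usual greedy argument. At each level, place a maximal independent set among the vertices with gap $0$. These take all their edges to $W$, so no vertex becomes hot. A vertex remaining after level $0$ would have potential at most $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
Order the vertices so that each has at most $d$ later neighbours. Take the later neighbours of a vertex as its parents, so that $k=d$, and take its position in the order as its rank. Set $K=2d+2r-2$, and apply Lemma~\ref{lem:start}.

The next $d$ levels are $2d+r-2,\dots,d+r-1$. At each of them, apply Lemma~\ref{lem:progress} to a set given by Lemma~\ref{lem:valid}; with our ranks, $(\mathcal S)$ implies $(\mathcal S')$. A vertex $u$ that is hot after these levels was hot at each of them, so that $g(u)\leq b(u)\leq d-d=0$, a contradiction. Lemma~\ref{lem:finish} now gives $\po(G)\leq K$. The bound $4d$ follows because $G$ is $(d+1)$-colourable.
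\end{proof}

For planar graphs we want $k=3$, and the reference orientation may then have directed cycles. We spend one extra level to make the relevant hot vertices induce a bipartite graph, where such cycles do no harm.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
By the Four Colour Theorem~\cite{RSST97} we can take $r=4$, and since $\mad(G)<6$ we can take $k=3$. Set $K=13$, and perform levels $13,\dots,10$ by Lemma~\ref{lem:start}. At each later level, $X$ denotes the set of vertices of $W$ with non-negative gap.

\medskip\noindent\textit{Level $9$.} Give weight $2$ to the hot vertices of $V_4$, and weight $1$ to the other vertices of $X$. Among the independent sets of $G[X]$ of maximum weight, let $I$ have as many vertices of weight $2$ as possible. For $S\subseteq(X\setminus I)\cap V_h$, the set $(I\setminus N(S))\cup S$ is independent, so $N(S)\cap I$ has weight at least $|S|$. Apply Hall's theorem for each $h$, with the vertices of $I$ of weight $2$ duplicated. This assigns every vertex of $X\setminus I$ to a neighbour in $I$, with at most $2\cdot3=6$ vertices assigned to any $v\in I$.

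By Observation~\ref{obs:children}, we have $c(v)\geq g(v)+6$. So we can place $I$ in such a way that every $v\in I$ takes its edges to the vertices assigned to it. Then no new vertex becomes hot, and, by~\eqref{eq:b}, all hot vertices still satisfy $b\leq3$.

Let $u\in V_4\setminus I$ be hot. Its neighbours in $I$ have weight $1$. There are at least three of them, as otherwise replacing them with $u$ would contradict the choice of $I$. By~\eqref{eq:b}, we get $b'(u)\leq1$. Consequently, from now on, hot vertices of $V_4$ have no parent in $W$.

\medskip\noindent\textit{Levels $8$, $7$ and $6$.} At each of these levels we find a set to which Lemma~\ref{lem:progress} applies. Recall that $V_1$ has no hot vertex. Give rank $2$ to the hot vertices of $V_4$, rank $1$ to those of $V_2\cup V_3$, and rank $0$ to the other vertices of $X$. Let $I$ be as in Lemma~\ref{lem:valid}.

Suppose that $(\mathcal S')$ fails, so that some hot $u\notin I$ has a child $v$ as its only neighbour in $I$. Since $v$ has a parent in $W$, we have $\rho(v)\leq1$. By $(\mathcal S)$, it follows that $\rho(u)=\rho(v)=1$. Swap $v$ for $u$. The size and the total rank of $I$ are unchanged, so Lemma~\ref{lem:valid} still applies to $I$. Repeat this as long as $(\mathcal S')$ fails.

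We show that the swaps come to an end. The set $I_0$ of vertices of $I$ of rank $0$ or $2$ never changes. Let $Y$ be the set of vertices of rank $1$ with no neighbour in $I_0$. At all times, $I\setminus I_0$ is an independent set of maximum size in $G[Y]$. This graph is bipartite; let $M$ be a maximum matching of it. By K\H{o}nig's theorem, $|I\setminus I_0|=|Y|-|M|$. So $I\setminus I_0$ consists of all vertices of $Y$ missed by $M$ and of exactly one end of each edge of $M$. As this holds before and after each swap, the swapped edge $uv$ belongs to $M$. Each swap therefore increases the number of edges of $M$ whose end in $I$ is the parent, and at most $|M|$ swaps occur.

\medskip
After these three applications of Lemma~\ref{lem:progress}, a hot vertex $u$ would satisfy $g(u)\leq b(u)\leq0$. Hence there is none, and Lemma~\ref{lem:finish} gives $\po(G)\leq13$.
\end{proof}

\section{Conclusion}

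The worst-case price of making an orientation of an $r$-colourable graph proper is of order $r$. Several finer questions remain.

\begin{itemize}
\item We do not know the smallest coefficient that can replace $5$ in Theorem~\ref{thm:main}, or $4$ in the bound $4d$ of Theorem~\ref{thm:degenerate}, when $r$ and $d$ are large. Both bounds are attained by some trees. The proof of Theorem~\ref{thm:main} makes no attempt to control the gaps of waiting vertices, so this is a natural place to look for savings.

\item By Theorem~\ref{thm:degenerate} and the cacti constructed in~\cite{AHLS16}, the largest proper orientation number of an outerplanar graph is $7$ or $8$, and the same holds for graphs of treewidth at most $2$. Which value is correct? For planar graphs, avoiding the extra level in the proof of Theorem~\ref{thm:planar} would give the bound $12$.

\item Valid layers can be found without computing a maximum independent set. Start from $I=\varnothing$. If Hall's condition fails for some set $S$ in the proof of Lemma~\ref{lem:valid}, which a matching algorithm detects, then replace $I$ with $(I\setminus N(S))\cup S$. If $(\mathcal S)$ fails, then swap. Each move increases the pair formed by the size and the total rank of $I$ lexicographically, so there are polynomially many moves when the ranks lie in $\{0,\dots,|V(G)|\}$. Theorem~\ref{thm:degenerate} thus yields a polynomial-time algorithm that finds a proper orientation with outdegrees at most $4\mad(G)\leq8\,\po(G)$. It would be interesting to know the best approximation ratio achievable for $\po$.
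\end{itemize}

\begin{thebibliography}{99}

\bibitem{AD13} A. Ahadi, A. Dehghan. The complexity of the proper orientation number. \textit{Information Processing Letters}, 113:799--803, 2013.

\bibitem{ACRHM15} J. Araujo, N. Cohen, S.F. de Rezende, F. Havet, P.F.S. Moura. On the proper orientation number of bipartite graphs. \textit{Theoretical Computer Science}, 566:59--75, 2015.

\bibitem{AHLS16} J. Araujo, F. Havet, C. Linhares Sales, A. Silva. Proper orientation of cacti. \textit{Theoretical Computer Science}, 639:14--25, 2016.

\bibitem{BHLS} J. Bensmail, H. Hocquard, D. Lajou, \'E. Sopena. A proof of the Multiplicative 1-2-3 Conjecture. \textit{Combinatorica}, 43:37--55, 2023.

\bibitem{BGP12} M. Borowiecki, J. Grytczuk, M. Pil\'sniak. Coloring chip configurations on graphs and digraphs. \textit{Information Processing Letters}, 112:1--4, 2012.

\bibitem{CMW23} Y. Chen, B. Mohar, H. Wu. Proper orientations and proper chromatic number. \textit{Journal of Combinatorial Theory, Series B}, 161:63--85, 2023.

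\bibitem{DQ25} K. Deng, H. Qiu. Every graph is uniform-span $(2,2)$-choosable: Beyond the 1-2 conjecture. arXiv:2506.14253, 2025.

\bibitem{Hak65} S.L. Hakimi. On the degrees of the vertices of a directed graph. \textit{Journal of the Franklin Institute}, 279:290--308, 1965.

\bibitem{KLT04} M. Karo\'nski, T. {\L}uczak, A. Thomason. Edge weights and vertex colours. \textit{Journal of Combinatorial Theory, Series B}, 91:151--157, 2004.

\bibitem{Keu24} R. Keusch. A solution to the 1-2-3 conjecture. \textit{Journal of Combinatorial Theory, Series B}, 166:183--202, 2024.

\bibitem{KK26} A. Koutsoutis, J. Koutsoutis. Weak and strong edge weightings of hypergraphs and the list 1-2-3 conjecture via Saxton's permanent conjecture. arXiv:2612.32632, 2026.

\bibitem{RSST97} N. Robertson, D. Sanders, P. Seymour, R. Thomas. The four-colour theorem. \textit{Journal of Combinatorial Theory, Series B}, 70:2--44, 1997.

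\bibitem{Vuc18} B. Vu\v{c}kovi\'c. Multi-set neighbor distinguishing $3$-edge coloring. \textit{Discrete Mathematics}, 341:820--824, 2018.

\bibitem{WY26} H. Wu, N. Yang. Proof of the weighted permanent conjecture. arXiv:2612.29378, 2026.

\end{thebibliography}
\end{document}
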